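\documentclass[11pt]{amsart}
\usepackage{times,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\rcrit}{R_{\mathrm{crit}}}
\newcommand{\ecrit}{E_{\mathrm{crit}}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[The union bound and channel reliability]{The union bound and the reliability function below the critical rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that at every rate below the critical rate, the reliability function of a binary-input symmetric channel equals the best exponent of the union bound. In this region it therefore depends on the channel only through the Bhattacharyya parameter. We also turn Salmon's recent solution of Delsarte's linear program into an estimate of the distance distribution of codes. For every binary symmetric channel, these results enlarge the interval on which the random coding exponent is known to be tight, and improve the upper bound on the reliability at all smaller positive rates. The Gaussian channel is treated in the same way.
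\end{abstract}

\maketitle

\section{Introduction}

Let $P_e(C)$ be the average error probability of maximum likelihood decoding of a code $C\subseteq\{0,1\}^n$ on a memoryless channel $W$. The reliability function of the channel is
\[
E(R,W)=\sup\,\limsup_{n\to\infty}\frac1n\log\frac1{P_e(C_n)},
\]
where the supremum is over sequences of codes with $\liminf n^{-1}\log|C_n|\ge R$. Above the critical rate the random coding and sphere packing bounds coincide, and the function is known \cite{gal,sgb}. Below it the problem is open.

Upper bounds in this region have been derived in two steps since the work of Litsyn \cite{lit}. Linear programming shows that some component of the distance distribution is large (see also \cite{kl,ab}). One then shows that the pairwise error events do not overlap too much. In this way Barg and McGregor \cite{bm} proved that for the binary symmetric channel (BSC) with crossover probability $p\ge0.046$, the random coding exponent stays tight on an interval below the critical rate. Burnashev \cite{bur06,bur15} removed the restriction on $p$. In this paper we sharpen both steps.

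\subsection{Notation and previous results}

Until Section \ref{sec:gauss}, $\log$ is to the base 2, $h$ is the binary entropy, and $D(\cdot\|\cdot)$ is the information divergence. The channel $W$ has input alphabet $\{0,1\}$ and a finite output alphabet. It is symmetric, that is, an involution of the output alphabet exchanges $W(\cdot|0)$ and $W(\cdot|1)$. Put
\[
u=\sum_y\sqrt{W(y|0)W(y|1)},\qquad \delta_1=\frac u{1+u},\qquad E_0(R)=1-\log(1+u)-R,
\]
and assume that $0<u<1$. For the BSC, $u=2\sqrt{p(1-p)}$. The critical rate $\rcrit$ is the capacity of the tilted channel
\[
V(y|x)=\sqrt{W(y|x)}\;\frac{\sqrt{W(y|0)}+\sqrt{W(y|1)}}{1+u},
\]
and $E_0(R)$ is the random coding exponent for $R\le\rcrit$ \cite{gal}. We write
\[
\ecrit=E_0(\rcrit)=D\big(V(\cdot|0)\,\|\,W(\cdot|0)\big).
\]

The distance distribution of a code of size $M$ is $B_w=M^{-1}|\{(x,x')\in C^2: d(x,x')=w\}|$. The union bound states that
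\[
P_e(C)\le U(C):=\sum_{w\ge1}B_wu^w .
\]
Define $E_U(R,u)$ in the same way as $E(R,W)$, with $U$ in place of $P_e$. A random $M$-subset of $\{0,1\}^n$ has $\Ex\, U\le M((1+u)/2)^n$, so
\begin{equation}\label{eq:easy}
E_0(R)\le E_U(R,u)\le E(R,W).
\end{equation}

Let $\bar R(\delta)$ be the second bound of McEliece, Rodemich, Rumsey and Welch \cite{mrrw} on the rate of codes with relative distance $\delta$, and let $\bar\delta(R)$ be its inverse. To our knowledge, the best result for the BSC so far is the following.

\begin{theorem}[{\cite[Theorem 1]{bur15}}]\label{thm:old}
For the BSC with $0<p<1/2$,
\begin{align*}
E(R,W)&=E_0(R), &&\bar R(\delta_1)\le R\le\rcrit,\\
E(R,W)&\le E_0(R)+D(\bar\delta(R)\|\delta_1), &&0<R\le\bar R(\delta_1).
\end{align*}
\end{theorem}

For $p\ge0.046$ the first line is the main theorem of \cite{bm}.

\medskip
{\sc The results of \cite{sal}.} In 2026 the bound $\bar R$ was improved by OpenAI \cite{oai} and by Alrabiah and Guruswami \cite{ag}. Salmon \cite{sal} then found the exact exponent $R_D(\delta)$ of Delsarte's linear program. Let $\mathbf K,\mathbf E$ be the complete elliptic integrals of modulus $k\in(0,1)$, and let $\mathbf K'=\mathbf K(\sqrt{1-k^2})$. Then
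\[
R_D(\delta_\pm)=\frac12\pm\frac1{\ln2}\Big(\frac{\ln k}4+\frac{(1-k^2)\mathbf K\mathbf K'}{2\pi}\Big),
\]
where
\[
\delta_+=\frac12-\frac{\mathbf E}\pi,\qquad \delta_-=\frac12-\frac{\mathbf E-(1-k^2)\mathbf K}{\pi k}.
\]
The two branches meet at $R_D(\frac12-\frac1\pi)=\frac12$. On $(0,\frac12)$ the function $R_D$ is continuous, decreases strictly from 1 to 0, and satisfies $R_D<\bar R$ \cite{oai,ag,sal}. We denote its inverse by $\delta_D(R)$.

For a function $f$ on $\{0,\dots,m\}$ put
\[
\av f_m=2^{-m}\sum_w\binom mwf(w),\qquad \|f\|_m=\av{|f|}_m .
\]
Let $\cP_m$ be the set of $f$ such that $\av f_m>0$ and the function $x\mapsto f(d(0,x))$ on $\{0,1\}^m$ has nonnegative Fourier coefficients. For $f\in\cP_n$, every code of length $n$ and size $M$ satisfies Delsarte's inequality
\begin{equation}\label{eq:del}
\sum_{w\ge1}B_wf(w)\ge M\av f_n-f(0).
\end{equation}

\begin{theorem}[\cite{sal}]\label{thm:sal}
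Let $0<\delta<1/2$.

{\rm(a)} There are $f_n\in\cP_n$ with $\av{f_n}_n=1$, $f_n(w)\le0$ for $w\ge\delta n$, and $f_n(0)=2^{nR_D(\delta)+o(n)}$.

{\rm(b)} Let $0\le R<R_D(\delta)$. There is $\gamma>0$ such that for all large $m$, every $f\in\cP_m$ with $f(0)\le2^{mR}\|f\|_m$ satisfies
\[
\|f\,1_{\{w\le\delta m\}}\|_m\le2^{-\gamma m}\|f\|_m .
\]
\end{theorem}

Part (a) is contained in Theorem 1.1 of \cite{sal}. Part (b) is the mass concentration estimate behind the lower bound in that theorem. It consists of Lemmas 3.1 and 3.9 of \cite{sal} and the solution of the obstacle problem given there, by which the slope $c(R\ln 2)$ of Theorem 3.8 of \cite{sal} is less than $1-2\delta$.

\subsection{What is missing from these results}

A better bound on the minimum distance does not by itself improve Theorem \ref{thm:old}. To reach the line $E_0$ one needs exponentially many neighbors, as many as a random code has. In \cite{lit,bm,bur15} they are supplied by the asymptotics of Krawtchouk and Hahn polynomials, whereas Theorem \ref{thm:sal}(a) gives no such description of $f_n(w)$ for $0<w<\delta n$.

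One must also know that the contributions of the neighbors add up. Sufficient conditions for this appear in \cite{bm,bar,cm,bur15}, and Burnashev \cite[Remark 4]{bur15} suggested that exponential overlaps should not occur for good codes. We prove that the union bound is exponentially tight for every code whose maximal error exponent exceeds $\ecrit$, whatever its distance distribution.

\section{A new bound}

\subsection{Statement of the results}

\begin{theorem}\label{thm:main}
Let $W$ be a binary-input symmetric channel, let $0<R\le\rcrit$, and put $\delta_*=\max\{\delta_1,\delta_D(R)\}$. Then
\begin{equation}\label{eq:equal}
E(R,W)=E_U(R,u)
\end{equation}
and
\begin{equation}\label{eq:new}
E(R,W)\le E_0(R)+D(\delta_*\|\delta_1).
\end{equation}
In particular,
\begin{equation}\label{eq:tight}
E(R,W)=E_0(R)\qquad\text{for}\quad R_D(\delta_1)\le R\le\rcrit .
\end{equation}
\end{theorem}

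Since $R_D<\bar R$, this strictly improves Theorem \ref{thm:old} for every $p\in(0,\frac12)$ and every $R\in(0,\bar R(\delta_1))$. These are all the positive rates at which that theorem leaves the reliability undetermined. Theorem \ref{thm:main} follows from two statements about individual codes.

\begin{theorem}\label{thm:union}
For every $W$ and $\epsilon>0$ there are constants $c,n_0$ with the following property. Suppose that a code $C$ of length $n\ge n_0$ and size at least $2$ has a decoder with maximal error probability at most $2^{-n(\ecrit+\epsilon)}$. Then
\[
2^{-c\sqrt n}\,U(C)\le P_e(C)\le U(C).
\]
\end{theorem}

\begin{theorem}\label{thm:spec}
Let $0<\delta<1/2$ and $R>R_D(\delta)$. Every code of length $n$ and size $M\ge2^{nR}$ satisfies
\[
\sum_{1\le w\le\delta n}B_w\,\delta^w(1-\delta)^{n-w}\ge M\,2^{-n-o(n)}\qquad(n\to\infty).
\]
\end{theorem}

{\bf Example.} The table compares the old and new left endpoints of the interval of tightness for the BSC. The values of $\bar R$ and $R_D$ are from \cite[Table 1]{sal}.
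\[
\begin{array}{c|c|c|c|c}
\delta_1&p&\rcrit&\bar R(\delta_1)&R_D(\delta_1)\\ \hline
0.10&0.0031&0.7019&0.6927&0.6925\\
1/2-1/\pi&0.0125&0.5277&0.5018&1/2\\
0.25&0.0286&0.3991&0.3537&0.3496\\
0.35&0.0787&0.2288&0.1581&0.1575
\end{array}
\]

{\bf Remark.} The numerical gain is small, but it is all that Delsarte's inequalities can give (Proposition \ref{prop:opt}). We do not determine $E(R,W)$ for $0<R<R_D(\delta_1)$. Theorem \ref{thm:union} and the identity \eqref{eq:equal} are independent of the preprint \cite{sal}. Theorem \ref{thm:spec}, and with it \eqref{eq:new} and \eqref{eq:tight}, uses \cite{sal} through Theorem \ref{thm:sal}.

\subsection{Preview of the proofs}

For Theorem \ref{thm:union} we normalize the terms of the union bound to a probability distribution on triples $(X,X',Y)$, made up of two codewords and a received word. If $X$ can be guessed from $Y$ with probability bounded away from zero, then the union bound is tight. If it cannot, then $Y$ defeats every decoder, and the error exponent is at most the normalized divergence of the law of $Y$ given $X$ from the true channel. This last step is the change of measure used in Haroutunian's proof of the sphere packing bound \cite{har}.

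The new point is that in the second case the constraint $X\ne X'$ has almost no effect. Without it, fixing all the outputs but one leaves a problem of length one, in which the code appears only through a prior on one bit. We show that the uniform prior is the worst, and it gives exactly $\ecrit$.

For Theorem \ref{thm:spec} we restrict an optimal Delsarte function to smaller and smaller subcubes. Theorem \ref{thm:sal}(b) limits the growth of its norm at each step. The norm in dimension $w/\delta$ then controls the value of the function at $w$.

\subsection{A proof of Theorem \ref{thm:union}}\label{sec:union}

We begin with the problem of length one.

\begin{lemma}\label{lem:one}
Let $\alpha_0,\alpha_1\ge0$, $\alpha_0+\alpha_1=1$, and let $Q$ be the probability distribution
\[
Q(x,y)\propto\alpha_x\sqrt{W(y|x)}\,\Big(\alpha_0\sqrt{W(y|0)}+\alpha_1\sqrt{W(y|1)}\Big).
\]
Then $\sum_xQ(x)\,D\big(Q(\cdot|x)\|W(\cdot|x)\big)\le\ecrit$.
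\end{lemma}

\begin{proof}
In this proof divergences are measured in nats. If $\alpha_0\alpha_1=0$, the left side is zero. Otherwise put $r=\alpha_0/\alpha_1$ and $q=r+1/r-2\ge0$. Let $L=\sqrt{W(Y|1)/W(Y|0)}$ with $Y\sim W(\cdot|0)$, so that $\Ex L=u$, and let
\[
J(r)=\Ex\,(r+L)\ln(r+L)-(r+u)\ln(r+u).
\]
The input $0$ has probability $(r+u)/(2+2u+q)$ under $Q$. The density of $Q(\cdot|0)$ with respect to $W(\cdot|0)$ is $(r+L)/(r+u)$, so the corresponding divergence is $J(r)/(r+u)$. By symmetry, the same holds for the input 1 with $1/r$ in place of $r$. Thus the left side equals $(J(r)+J(1/r))/(2+2u+q)$. The case $r=1$ gives $\ecrit=J(1)/(1+u)$. We must therefore show that
\[
S:=\Big(2+\frac q{1+u}\Big)J(1)-J(r)-J(1/r)\ge0 .
\]
By Taylor's formula at the point $u$,
\[
J(r)=\int_0^\infty\frac{\phi(t)}{r+t}\,dt,\qquad
\phi(t)=\begin{cases}\Ex(t-L)_+,&t\le u,\\ \Ex(L-t)_+,&t>u.\end{cases}
\]
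Since $\frac1{r+t}+\frac1{1/r+t}=\frac{2(1+t)+q}{(1+t)^2+qt}$, we obtain
\[
S=q\int_0^\infty\frac{\phi(t)}{1+t}\Big[\frac1{1+u}-\frac{1-t}{(1+t)^2+qt}\Big]dt
\ \ge\ q\int_0^\infty\frac{\phi(t)}{1+t}\,g(t)\,dt,
\]
where $g(t)=(1+u)^{-1}-(1+t)^{-2}$. The function $g$ is increasing, is positive for $t\ge u$, and has $\int_0^ug=0$. On $[0,u]$ the function $\phi(t)/(1+t)=\Ex\big(1-\frac{1+L}{1+t}\big)_+$ is nondecreasing. By Chebyshev's integral inequality the integral over $[0,u]$ is nonnegative, and so $S\ge0$.
\end{proof}

Let $C$ be a code of size $M\ge2$ and write $U=U(C)$. Let $(X,X',Y)$ have the distribution
\begin{equation}\label{eq:mu}
\mu(x,x',y)=\frac{\sqrt{W^n(y|x)W^n(y|x')}}{MU},\qquad x,x'\in C,\ x\ne x'.
\end{equation}
Let $\eta$ be the largest probability, under $\mu$, with which $X$ can be guessed from $Y$. Put
\[
\Gamma=D(\mu_{XY}\,\|\,\mu_X\times W^n)=\Ex\log\frac1{W^n(Y|X)}-H(Y|X).
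\]

\begin{lemma}\label{lem:div}
There is a constant $c_1=c_1(W)$ such that $\Gamma\le n(\ecrit+c_1\sqrt\eta)$.
\end{lemma}

\begin{proof}
Let $Z_i$ be the word $Y$ with the $i$th letter deleted. The chain rule gives $H(Y|X)\ge\sum_iH(Y_i|X,Z_i)$, so
\begin{equation}\label{eq:han}
\Gamma\le\sum_{i=1}^n\Big[\Ex\log\frac1{W(Y_i|X_i)}-H(Y_i|X,Z_i)\Big].
\end{equation}
Fix $i$. For a distribution $\lambda$ of $(X,X',Y_i)$ under which $W(Y_i|X_i)>0$, put
\[
\Delta(\lambda)=\Ex_\lambda\log\frac1{W(Y_i|X_i)}-H_\lambda(Y_i|X).
\]
This is a conditional divergence. Hence $0\le\Delta(\lambda)\le\ell$, where $2^{-\ell}$ is the smallest positive transition probability of $W$. The $i$th term of \eqref{eq:han} is the average of $\Delta(\mu_z)$, where $\mu_z$ is the conditional law of $(X,X',Y_i)$ given $Z_i=z$.

Fix $z$ of positive probability. Let $b_x\propto\prod_{j\ne i}\sqrt{W(z_j|x_j)}$, normalized by $\sum_{x\in C}b_x=1$, and let $b^*=\max_xb_x$. At least two of the $b_x$ are positive, so $b^*<1$. Consider the distribution
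\[
\nu_z(x,x',y)\propto b_xb_{x'}\sqrt{W(y|x_i)W(y|x'_i)},
\]
in which $x=x'$ is allowed. Conditioning $\nu_z$ on $X\ne X'$ gives $\mu_z$. Under $\nu_z$, the law of $Y_i$ given $X$ depends only on $X_i$, and $(X_i,Y_i)$ has the law $Q$ of Lemma \ref{lem:one} with $\alpha_j=\sum_{x:\,x_i=j}b_x$. Therefore $\Delta(\nu_z)\le\ecrit$.

Let $\theta_z=\nu_z(X=X')$. Revealing whether $X=X'$ lowers the entropy $H_{\nu_z}(Y_i|X)$ by at most $h(\theta_z)$. As $\Delta\ge0$, it follows that $\Delta(\nu_z)\ge(1-\theta_z)\Delta(\mu_z)-h(\theta_z)$. Using $h(\theta)\le2\sqrt\theta$, we get
\begin{equation}\label{eq:local}
\Delta(\mu_z)\le\ecrit+(\ell+2)\sqrt{\theta_z}.
\end{equation}

It remains to bound $\theta_z$. The sum $\sum_y\sqrt{W(y|x_i)W(y|x_i')}$ equals $1$ or $u$. Hence $\theta_z\le u^{-1}\sum_xb_x^2\le b^*/u$, and
\begin{equation}\label{eq:guess}
\max_x\mu_z(X=x)\ge\frac{u\,b^*(1-b^*)}{1-\sum_xb_x^2}\ge\frac{u\,b^*}{1+b^*}\ge\frac{u\,b^*}2 .
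\end{equation}
The average of the left side over $z$ is the best probability of guessing $X$ from $Z_i$, which is at most $\eta$. So the average of $\theta_z$ is at most $2\eta/u^2$. Averaging \eqref{eq:local} and applying Jensen's inequality proves the lemma with $c_1=\sqrt2(\ell+2)/u$.
\end{proof}

\begin{lemma}\label{lem:guess}
There is a constant $c_2=c_2(W)>0$ such that for all $T>0$
\[
\eta\le2^T\,\frac{P_e(C)}{U}+\frac{c_2n}{T^2}.
\]
\end{lemma}

\begin{proof}
Fix $y$, and put $a_x=\sqrt{W^n(y|x)}$ and $A=\sum_xa_x$. Then $\mu(X=x|y)\propto a_x(A-a_x)$. For $x\ne x'$,
\[
a_x(A-a_x)-a_{x'}(A-a_{x'})=(a_x-a_{x'})(A-a_x-a_{x'}),
\]
and the last factor is nonnegative. So the maximum likelihood decision $\hat x(y)$ is also a best guess under $\mu$, and $\eta=\mu(X=\hat x(Y))$.

Let $\Lambda=\frac12\log(W^n(Y|X)/W^n(Y|X'))$. Given $X$ and $X'$, the letters $Y_i$ are independent. Where $X_i\ne X'_i$, the letter has the law $\sqrt{W(\cdot|0)W(\cdot|1)}/u$. The involution preserves this law and changes the sign of the log-likelihood ratio. Hence $\Lambda$ has mean zero and variance at most $c_2n$, and $\mu(\Lambda>T)\le c_2n/T^2$. Finally,
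\[
\mu(X=\hat x(Y),\,\Lambda\le T)\le\frac{2^T}{MU}\sum_y\sum_{x'\ne\hat x(y)}W^n(y|x')=2^T\,\frac{P_e(C)}U.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:union}]
Consider the event that the given decoder, applied to $Y$, does not return $X$. Its probability is at least $1-\eta$ under $\mu_{XY}$ and at most $2^{-n(\ecrit+\epsilon)}$ under $\mu_X\times W^n$. By the data processing inequality and Lemma \ref{lem:div},
\[
(1-\eta)(\ecrit+\epsilon)-\frac1n\le\frac\Gamma n\le\ecrit+c_1\sqrt\eta .
\]
For $n\ge2/\epsilon$ this forces $\eta\ge\eta_0$, where $\eta_0>0$ depends only on $W$ and $\epsilon$. Lemma \ref{lem:guess} with $T=\sqrt{2c_2n/\eta_0}$ now gives $P_e(C)\ge\frac12\eta_02^{-T}U$.
\end{proof}

\subsection{A proof of Theorem \ref{thm:spec}}

\begin{lemma}\label{lem:tail}
Let $0<\delta<1/2$ and $0\le R<R_D(\delta)$. There is a constant $c_3$ such that for all $n$, every $f\in\cP_n$ with $f(0)\le2^{nR}\|f\|_n$ satisfies
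\[
|f(w)|\le c_3(n+1)\,\|f\|_n\,2^n\delta^w(1-\delta)^{n-w},\qquad0\le w\le\delta n .
\]
\end{lemma}

\begin{proof}
Put $r=2(1-\delta)$. We first note that $2^R\le r$. Indeed, the function $g(w)=(\delta/(1-\delta))^w$ lies in $\cP_m$, satisfies $g(0)=r^m\|g\|_m$, and has asymptotically half of its mass on $w\le\delta m$. If $r<2^R$, this contradicts Theorem \ref{thm:sal}(b).

The Fourier coefficients of a restriction to a subcube are sums of the original coefficients. So the restriction of $f$ lies in $\cP_m$ for every $m\le n$. Put
\[
N_m=\max\{\|f\|_m,\,2^{-mR}f(0)\},
\]
so that $N_n=\|f\|_n$. Choose $R'\in(R,R_D(\delta))$. The function $F=f+N_m\in\cP_m$ satisfies $N_m\le\|F\|_m\le2N_m$, and $F(0)\le(2^{mR}+1)N_m\le2^{mR'}\|F\|_m$ for large $m$. Apply Theorem \ref{thm:sal}(b) to $F$. Since $|f|\le|F|+N_m$ and the set $\{w\le\delta m\}$ has exponentially small measure, we obtain
\begin{equation}\label{eq:cap}
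\|f\,1_{\{w\le\delta m\}}\|_m\le\epsilon_mN_m .
\end{equation}
Here $\epsilon_m$ depends only on $m,R,\delta$ and decays exponentially in $m$; for small $m$ we take $\epsilon_m=1$.

Next, $\binom{m-1}w=\binom mw(1-\frac wm)$ gives
\[
\|f\|_{m-1}=\big\langle\,2(1-\tfrac wm)\,|f|\,\big\rangle_m\le r\|f\|_m+2\epsilon_mN_m .
\]
Together with $2^R\le r$, this shows that $N_{m-1}\le(r+2\epsilon_m)N_m$. Since $r\ge1$,
\[
\|f\|_m\le c_3\,r^{n-m}\|f\|_n\quad(0\le m\le n),\qquad c_3=\prod_{j\ge1}(1+2\epsilon_j)<\infty .
\]

Given $w\le\delta n$, take $m=\lfloor w/\delta\rfloor\le n$. Then $m\delta\le w<(m+1)\delta$, so $w$ is a mode of the binomial distribution with parameters $m,\delta$. Thus $\binom mw\delta^w(1-\delta)^{m-w}\ge1/(m+1)$. Substituting this and the bound on $\|f\|_m$ into $|f(w)|\le2^m\|f\|_m/\binom mw$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spec}]
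Let $f=f_n$ be as in Theorem \ref{thm:sal}(a). As observed in \cite[Lemma 3.2]{sal}, the positive part of $f$ carries more than half of $\|f\|_n$ and is supported on $w<\delta n$. So by Theorem \ref{thm:sal}(b), for every $R'<R_D(\delta)$ and all large $n$ we have $f(0)>2^{nR'}\|f\|_n$. It follows that
\[
1\le\|f\|_n\le2^{o(n)}.
\]

Fix $\delta'\in(0,\delta)$. For large $n$, Lemma \ref{lem:tail} applies to $f$ with $\delta'$ and any fixed rate in $(R_D(\delta),R_D(\delta'))$. For $w\le\delta'n$ it gives
\begin{equation}\label{eq:point}
|f(w)|\le2^{n+o(n)}\delta^w(1-\delta')^{n-w}.
\end{equation}
If $w=\omega n$ with $\delta'<\omega\le\delta$, then
\[
|f(w)|\le2^n\|f\|_n\Big/\binom nw\le2^{n+o(n)}\omega^w(1-\omega)^{n-w},
\]
so \eqref{eq:point} holds in this range too. Since $\delta'<\delta$ was arbitrary, $f(w)\le2^{n+o(n)}\delta^w(1-\delta)^{n-w}$ uniformly in $w\le\delta n$. Insert this in \eqref{eq:del}. The terms with $w>\delta n$ are nonpositive, and the right side is at least $M/2$ for large $n$.
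\end{proof}

\subsection{A proof of Theorem \ref{thm:main}}\label{sec:main}

Suppose that $\ecrit<F<E(R,W)$. Then there are codes of growing length and rate at least $R-o(1)$ with $P_e\le2^{-nF}$. Keep the better half of the codewords of each. The resulting code $C'$ has a decoder with maximal error probability at most $2^{1-nF}$, so $U(C')\le2^{-nF+O(\sqrt n)}$ by Theorem \ref{thm:union}. This proves that
\[
E(R,W)\le\max\{E_U(R,u),\ecrit\}.
\]
For $R\le\rcrit$ we have $\ecrit\le E_0(R)$, and \eqref{eq:equal} follows from \eqref{eq:easy}.

Now let $\delta_*<\delta<1/2$ and $v=\delta/(1-\delta)$. Then $R>R_D(\delta)$ and $v>u$, so $u^w\ge v^w(u/v)^{\delta n}$ for $w\le\delta n$. By Theorem \ref{thm:spec}, codes of rate at least $R-o(1)$ satisfy
\[
U(C)\ge(u/v)^{\delta n}(1-\delta)^{-n}\,2^{n(R-1)-o(n)}=2^{-n(E_0(R)+D(\delta\|\delta_1))-o(n)} .
\]
Letting $\delta\downarrow\delta_*$, we find
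\begin{equation}\label{eq:EU}
E_U(R,u)\le E_0(R)+D(\delta_*\|\delta_1).
\end{equation}
This argument is valid for all $0<R<1$. Inequality \eqref{eq:new} follows. If $R\ge R_D(\delta_1)$, then $\delta_*=\delta_1$, and \eqref{eq:easy} gives \eqref{eq:tight}. \qed

\section{More on the bound of Theorem \ref{thm:main}}

The interval in \eqref{eq:tight} has positive length for every channel. To see this, let $\rho_Y$ be the posterior probability of the input 1 at the output of $V$, with a uniform input. A direct calculation gives $\Ex\,2\rho_Y(1-\rho_Y)=\delta_1$. Since $1-h(\rho)$ is a convex function of $(1-2\rho)^2$,
\[
\rcrit=1-\Ex\,h(\rho_Y)\ge1-h\big(\tfrac12-\tfrac12\sqrt{1-2\delta_1}\big),
\]
with equality for the BSC. The right side is the Elias bound, which is at least $\bar R(\delta_1)$ and so exceeds $R_D(\delta_1)$.

The identity \eqref{eq:equal} also gives information at rates where the reliability is unknown.

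\begin{corollary}
Two binary-input symmetric channels with the same parameter $u$ have the same reliability at all positive rates up to the smaller of their critical rates. In particular, up to its critical rate the BSC has the same reliability as the erasure channel with erasure probability $2\sqrt{p(1-p)}$.
\end{corollary}

Neither of our two steps can be improved within its own setting. For the BSC and $R$ slightly above $\rcrit$, there are codes whose maximal error exponent is the sphere packing exponent. This exponent is close to $\ecrit$ and strictly larger than $E_0(R)$, while $E_U(R,u)=E_0(R)$ by \eqref{eq:easy} and \eqref{eq:EU}. Thus $\ecrit$ cannot be lowered in Theorem \ref{thm:union}, and \eqref{eq:equal} does not extend past $\rcrit$.

As for the other step, every $f\in\cP_n$ with $f(w)\le u^w$ for $w\ge1$ gives $U(C)\ge M\av f_n-f(0)$. This is the linear programming bound for energy \cite{ab,cz}. Its exact exponent is the right side of \eqref{eq:EU}, since our proof used a multiple of $f_n$ of this kind and the following converse holds.

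\begin{proposition}\label{prop:opt}
Let $0<R<R_D(\delta_1)$ and $M\le2^{nR}$. If $f\in\cP_n$ and $f(w)\le u^w$ for $w\ge1$, then
\[
M\av f_n-f(0)\le2^{-n(E_0(R)+D(\delta_D(R)\|\delta_1))+o(n)}.
\]
\end{proposition}

\begin{proof}
We may assume that the left side is positive, so that $f(0)\le2^{nR}\|f\|_n$. Fix $\delta\in(\delta_1,\delta_D(R))$. By Theorem \ref{thm:sal}(b), for large $n$
\[
\|f\|_n\le2\av{f_+}_n\le\tfrac12\|f\|_n+2\cdot2^{-n}\sum_{w>\delta n}\binom nwu^w .
\]
The Chernoff bound gives $\av f_n\le\|f\|_n\le4\big(\frac{1+u}2\big)^n2^{-nD(\delta\|\delta_1)}$. Multiply by $M$ and let $\delta\uparrow\delta_D(R)$.
\end{proof}

\section{The Gaussian channel}\label{sec:gauss}

In this section rates and exponents are in nats. Codewords lie on the sphere $|x|^2=na$ in $\mathbb R^n$, and the noise is standard Gaussian. The union bound is $U(C)=M^{-1}\sum_{x\ne x'}e^{-|x-x'|^2/8}$, and $E(R,a)$, $E_U(R,a)$ are defined as before. Let $s_1\in(0,1)$ be the root of $s=\frac a4(1-s^2)$, and put
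\[
G(R,s)=\frac a4(1-s)-\frac12\ln(1-s^2)-R .
\]
The random coding exponent is $E_0(R)=G(R,s_1)$ up to the rate $\rcrit=-\frac12\ln(1-s_1)$ \cite{sha}, and averaging $U$ over random codes again gives \eqref{eq:easy}. With $\xi_1=\frac a4(1-s_1)=\frac{s_1}{1+s_1}<\frac12$ we have $\ecrit=\xi_1+\frac12\ln(1-\xi_1)$.

Let $\Sigma_m$ be the sphere of radius $\sqrt m$ in $\mathbb R^m$. The role of the Hamming distance is played by $w=|x-x'|^2/4\in[0,m]$. For a random pair of points, $w$ has the density
\[
p_m(w)=\kappa_m\big(4\omega(1-\omega)\big)^{(m-3)/2},\qquad\omega=w/m,\quad\kappa_m\sim\sqrt{2/(\pi m)}.
\]
Define $\av f_m$ and $\|f\|_m$ by this density. Let $\cP_m$ consist of the polynomials $f(w)$ of positive mean that are positive definite kernels on $\Sigma_m$. The results of \cite{sal} quoted above cover this case as well. Namely, Theorem \ref{thm:sal} holds with the base $e$ in place of 2 and with $R_S(1-2\delta)$ in place of $R_D(\delta)$. Here $R_S$ is the continuous increasing bijection $(0,1)\to(0,\infty)$ given in \cite[(1.2)]{sal}.

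\begin{theorem}\label{thm:gauss}
Let $a>0$, $0<R\le\rcrit$, and $s_*=\min\{s_1,R_S^{-1}(R)\}$. Then
\[
E(R,a)=E_U(R,a)\le G(R,s_*).
\]
In particular, $E(R,a)=E_0(R)$ for $R_S(s_1)\le R\le\rcrit$.
\end{theorem}

The earlier intervals of tightness \cite{bm,bur07} come from the Kabatiansky--Levenshtein bound. For example, let $a=8/3$, so that $s_1=1/2$ and $\rcrit=0.3466$. The Kabatiansky--Levenshtein rate at $s_1$ is $0.2779$, while $R_S(s_1)=0.2749$ \cite[Table 2]{sal}.

\begin{proof}
{\em The equality.} Define $\mu,\eta,\Gamma$ as in Section \ref{sec:union}, using densities. Under $\mu$ we have $Y=\frac12(X+X')+N$, where $N$ is standard Gaussian and independent of $(X,X')$. Lemma \ref{lem:guess} still holds, since $\Lambda=\frac12N\cdot(X-X')$ has mean zero and variance at most $na$. In place of Lemma \ref{lem:div} we show that for sufficiently small $\eta$,
\begin{equation}\label{eq:gdiv}
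\Gamma\le n(\ecrit+O(\eta)),
\end{equation}
with constants depending only on $a$. The proofs of Theorem \ref{thm:union} and of \eqref{eq:equal} then apply without change.

Put $\xi=\Ex|X-X'|^2/(8n)$. Given $Y$, the pair $(X,X')$ consists of two independent samples from $b_x\propto e^{-|Y-x|^2/4}$, conditioned to be distinct. Its law is within $b^*=\max_x b_x$ of $b\otimes b$ in total variation. Also $\Ex\, b^*\le2\eta$, by the calculation \eqref{eq:guess} with $u=1$. If $\bar x(Y)$ is the mean of $b$, it follows that $\Ex|X'-\bar x|^2=4n\xi+O(n\eta)$. Moreover, $|\Ex[X'|X,Y]-\bar x|\le2b^*\sqrt{na}$. Hence
\begin{equation}\label{eq:mmse}
\sigma^2:=\Ex\big|X'-\Ex[X'|X,Y]\big|^2=4n\xi+O(n\eta).
\end{equation}

Let $P=a-2\xi\ge0$. Then $\Ex\,X'\cdot Y=nP$ and $\Ex|Y|^2=n(1+P)$. Estimating $X'$ by the best multiple of $Y$ gives $\sigma^2\le n(a-P^2/(1+P))$. With \eqref{eq:mmse} this reads
\[
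2\xi-\frac{a-2\xi}{1+a-2\xi}\le O(\eta).
\]
The left side vanishes at $\xi_1$ and has derivative at least 2. So $\xi\le\xi_1+O(\eta)$.

The score of $Y$ given $X$ is $-\Ex[N|X,Y]$, and its mean square is $n-\sigma^2/4$. Stam's isoperimetric inequality \cite{dct} and Jensen's inequality show that the differential entropy of $Y$ given $X$ is at least $\frac n2\ln\big(2\pi e/(1-\sigma^2/(4n))\big)$. Since $\Ex|Y-X|^2=n(1+2\xi)$, we get
\[
\Gamma/n\le\xi+\tfrac12\ln\big(1-\xi+O(\eta)\big).
\]
The function $\xi+\frac12\ln(1-\xi)$ increases on $[0,\frac12]$, and \eqref{eq:gdiv} follows.

\smallskip
{\em The analog of Lemma \ref{lem:tail}.} Let $s=1-2\delta\in(0,1)$ and $0\le R'<R_S(s)$, and let $f\in\cP_n$ satisfy $f(0)\le e^{nR'}\|f\|_n$. We claim that uniformly in $0\le w\le\delta n$,
\begin{equation}\label{eq:gtail}
\int_w^{w+3}|f|\le e^{o(n)}\|f\|_n\Phi_s(w),\qquad
\Phi_s(w)=(1-s^2)^{-n/2}\exp\Big(\frac{2s(\delta n-w)}{1-s^2}\Big).
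\end{equation}

Appending $n-m$ ones embeds $\Sigma_m$ isometrically in $\Sigma_n$. Since $f-\av f_n$ is positive definite, it follows that $f\in\cP_m$ for $3\le m\le n$. We have
\[
\frac{p_{m-1}(w)}{p_m(w)}=\frac{\kappa_{m-1}}{\kappa_m}\Big(\frac m{m-1}\Big)^{m-4}\Big(1-\frac1{m-w}\Big)_+^{(m-4)/2}\big(4\omega(1-\omega)\big)^{-1/2}.
\]
This ratio is $O(\omega^{-1/2})$ for $\omega\le\delta$. On $[\delta,1)$ it converges uniformly to
\[
r(\omega)=\big(4\omega(1-\omega)\big)^{-1/2}\exp\Big(1-\frac1{2(1-\omega)}\Big),
\]
which is decreasing because $(\ln r)'=-\frac{\omega^2+(1-\omega)^2}{2\omega(1-\omega)^2}$. Put $r=r(\delta)=(1-s^2)^{-1/2}e^{s/(1+s)}$.

As before, $e^{R'}\le r$. Indeed, $g(w)=e^{-2sw/(1-s^2)}$ is a uniform limit of members of $\cP_m$. By Laplace's method, $g(0)=r^{m+o(m)}\|g\|_m$, and a fraction $e^{-o(m)}$ of the mass of $g$ lies on $w\le\delta m$. So $r<e^{R'}$ would contradict part (b).

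Put $N_m=\max\{\|f\|_m,e^{-mR'}f(0)\}$. The proof of \eqref{eq:cap} is unchanged, and gives $\epsilon_m=e^{-\gamma m}$ for some $\gamma>0$ and all large $m$. Split the integral $\|f\|_{m-1}$ into three parts.
\begin{itemize}
\item The range $\omega>\delta$ contributes at most $(r+o(1))N_m$.
\item The range $e^{-\gamma m}\le\omega\le\delta$ contributes $O(e^{-\gamma m/2})N_m$, by \eqref{eq:cap}.
\item The range $\omega<e^{-\gamma m}$ has measure $e^{-\Omega(m^2)}$, and $|f|\le f(0)\le e^{mR'}N_m$. It contributes $o(N_m)$.
\end{itemize}
Thus $N_{m-1}\le(r+o(1))N_m$ as $m\to\infty$, uniformly in $f$. Therefore $\|f\|_m\le e^{o(n)}r^{n-m}\|f\|_n$ for $\sqrt n\le m\le n$.

If $\sqrt n\le w\le\delta n$, take $m=\lfloor w/\delta\rfloor$. Then $p_m\ge e^{-o(n)}(1-s^2)^{m/2}$ on $[w,w+3]$, and $r^{n-m}(1-s^2)^{-m/2}=O(\Phi_s(w))$, which gives \eqref{eq:gtail}. If $w<\sqrt n$, use $|f|\le f(0)\le r^n\|f\|_n$ and $\Phi_s(w)=r^ne^{-O(\sqrt n)}$.

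\smallskip
{\em The inequality.} Fix $s=1-2\delta\in(0,s_*)$ and take $f=f_n$ from part (a). As in the proof of Theorem \ref{thm:spec}, $1\le\|f\|_n\le e^{o(n)}$. Apply \eqref{eq:gtail} with $\delta'<\delta$ in place of $\delta$. For $\delta'n<w\le\delta n$, use instead the bound $p_n\ge e^{-o(n)}(4\delta'(1-\delta'))^{n/2}$ on $[w,w+3]$. Letting $\delta'\uparrow\delta$, we obtain $\int_w^{w+3}|f|\le e^{o(n)}\Phi_s(w)$ uniformly in $w\le\delta n$.

Take a code of length $n-3$ and rate at least $R-o(1)$, and scale it to lie on $\Sigma_{n-3}$. In terms of the scaled distances, $U(C)=M^{-1}\sum_{x\ne x'}e^{-aw(x,x')/2}$. Append to each codeword an independent uniform point of $\Sigma_3$. The new code lies on $\Sigma_n$, and each $w(x,x')$ has increased by a uniform random variable on $[0,3]$. Taking the expectation of Delsarte's inequality, we get for large $n$
\[
\frac M2\le M-f(0)\le\frac{e^{o(n)}}M\sum_{x\ne x':\ w(x,x')\le\delta n}\Phi_s(w(x,x')).
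\]
Since $s<s_1$, we have $2s/(1-s^2)<a/2$. So the right side is at most $e^{o(n)}(1-s^2)^{-n/2}e^{a\delta n/2}\,U(C)$. This shows that $E_U(R,a)\le G(R,s)$, and it remains to let $s\uparrow s_*$.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{ag} O.~Alrabiah and V.~Guruswami, \emph{Binary code rate bounds via classical--quantum channels}, arXiv:2608.09347 (2026).

\bibitem{ab} A.~Ashikhmin and A.~Barg, \emph{Binomial moments of the distance distribution: Bounds and applications}, IEEE Trans. Inform. Theory \textbf{45} (1999), 438--452.

\bibitem{bar} A.~Barg, \emph{On the asymptotic accuracy of the union bound}, arXiv:cs/0412111 (2004).

\bibitem{bm} A.~Barg and A.~McGregor, \emph{Distance distribution of binary codes and the error probability of decoding}, IEEE Trans. Inform. Theory \textbf{51} (2005); arXiv:cs/0407011.

\bibitem{bur06} M.~V. Burnashev, \emph{Code spectrum and reliability function: Binary symmetric channel}, arXiv:cs/0612032 (2006).

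\bibitem{bur07} M.~V. Burnashev, \emph{Code spectrum and reliability function: Gaussian channel}, arXiv:0706.0682 (2007).

\bibitem{bur15} M.~V. Burnashev, \emph{On reliability function of BSC: Expanding the region, where it is known exactly}, Problems of Information Transmission \textbf{51} (2015), no.~4; arXiv:1603.04564.

\bibitem{cm} A.~Cohen and N.~Merhav, \emph{Lower bounds on the error probability of block codes based on improvements on de Caen's inequality}, IEEE Trans. Inform. Theory \textbf{50} (2004), 290--310.

\bibitem{cz} H.~Cohn and Y.~Zhao, \emph{Energy-minimizing error-correcting codes}, IEEE Trans. Inform. Theory \textbf{60} (2014), 7442--7450.

\bibitem{dct} A.~Dembo, T.~M. Cover, and J.~A. Thomas, \emph{Information theoretic inequalities}, IEEE Trans. Inform. Theory \textbf{37} (1991), 1501--1518.

\bibitem{gal} R.~G. Gallager, \emph{Information theory and reliable communication}, Wiley, New York, 1968.

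\bibitem{har} E.~A. Haroutunian, \emph{Bounds for the exponent of the probability of error for a semicontinuous memoryless channel}, Problems of Information Transmission \textbf{4} (1968), no.~4.

\bibitem{kl} G.~Kalai and N.~Linial, \emph{On the distance distribution of codes}, IEEE Trans. Inform. Theory \textbf{41} (1995), 1467--1472.

\bibitem{lit} S.~Litsyn, \emph{New upper bounds on error exponents}, IEEE Trans. Inform. Theory \textbf{45} (1999), 385--398.

\bibitem{mrrw} R.~J. McEliece, E.~R. Rodemich, H.~Rumsey, and L.~R. Welch, \emph{New upper bounds on the rate of a code via the Delsarte--MacWilliams inequalities}, IEEE Trans. Inform. Theory \textbf{23} (1977), 157--166.

\bibitem{oai} OpenAI, \emph{Improved bounds for binary and spherical codes}, Chapter 2 of Ten Advances in Mathematics and Theoretical Computer Science, 2026.

\bibitem{sal} A.~Salmon, \emph{The rate of the Delsarte bound for binary codes and spheres}, arXiv:2610.21263 (2026).

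\bibitem{sha} C.~E. Shannon, \emph{Probability of error for optimal codes in a Gaussian channel}, Bell Syst. Tech. J. \textbf{38} (1959), 611--656.

\bibitem{sgb} C.~E. Shannon, R.~G. Gallager, and E.~R. Berlekamp, \emph{Lower bounds to error probability for coding on discrete memoryless channels, I, II}, Information and Control \textbf{10} (1967), 65--103, 522--552.

\end{thebibliography}
}

\end{document}
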